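\documentclass[12pt,a4paper]{article}

\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Independent sets and cuts in large-girth regular graphs\\ without differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Cs\'oka's bounds for 3-regular graphs of large girth: local algorithms find an independent set of expected size $0.44533n$ and a cut of expected size $1.34105n$ (we get $1.3489n$). The differential equation method and the numerical solution of the equations are replaced by one elementary proposition, a table of polynomials of degree at most 4, and a closed formula for the cut. For 4-regular graphs we prove the independence ratio $0.4008$, which falls short of the announced $0.40407$. We show that the program which produced the latter number contains a sign error.
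\end{abstract}

\section{Introduction}

Lower bounds for independent sets and cuts in regular graphs of large girth usually come from \emph{local algorithms}. In such an algorithm the vertices receive independent random labels, and the output at a vertex is a fixed function of its labelled neighborhood of some fixed radius. If the girth is large, then all these neighborhoods are the same tree. So every vertex is chosen with the same probability, and every edge is cut with the same probability.

The \emph{independence ratio} of a graph is the largest proportion of its vertices that spans no edge. Bollob\'as \cite{Bol} proved in 1981 that large girth does not force this ratio close to $1/2$ in 3-regular graphs. McKay \cite{McK} obtained the upper bounds $0.45537$ for degree 3 and $0.41635$ for degree 4; see \cite{BKL,Har} for later improvements. From below, Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV} reached $0.4361$ for degree 3, and Hoppen and Wormald \cite{HW} reached $0.4375$. In 2016, Cs\'oka \cite{Cso} announced $0.44533$ (rounded from $0.445327$) for degree 3 and $0.40407$ for degree 4. He contracts vertices of degree 2 and deletes vertices of the highest degree. The general theorems of \cite{HW} turn this process into differential equations, which he solves by computer, with step sizes near $10^{-8}$ and without an error bound.

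The \emph{size of a cut}, that is, of a 2-coloring of the vertices, is the number of edges whose ends get different colors. For 3-regular graphs of large girth on $n$ vertices, the signs of the Gaussian wave function of \cite{CGHV} give a cut of size $1.3377n$, see Lyons \cite{Lyo}. Cs\'oka \cite{Cso} obtained $1.34105n$ from a further algorithm and a further system of differential equations. Larger values are known: Gamarnik and Li \cite{GL} derived $1.36n$ from the results of \cite{CGHV}, and Morone, Rawat and Sels \cite{MRS} report $1.369n$ on the basis of sampling.

We prove the following.

\begin{Theorem}\label{main}
There are local algorithms that construct, on every $d$-regular graph of sufficiently large girth with $n$ vertices,
\begin{itemize}
\item[(a)] an independent set of expected size at least $0.44533n$, if $d=3$;
\item[(b)] an independent set of expected size at least $0.4008n$, if $d=4$;
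\item[(c)] a cut of expected size at least $1.3489n$, if $d=3$.
\end{itemize}
\end{Theorem}

By locality, the fractional chromatic number is at most $1/0.44533<2.24554$ for $d=3$ and at most $1/0.4008<2.4951$ for $d=4$. For $d=3$, the edges have a fractional cover by cuts of total weight $1.5/1.3489<1.1121$.

Parts (a) and (c) contain the 3-regular results of \cite{Cso} at full strength. Part (b) is weaker than the 4-regular claim of \cite{Cso}. We do not prove that claim, and we explain at the end of Section~\ref{ind} why the calculation in \cite{Cso} does not establish it either.

The algorithm for (a) and (b) is built on Cs\'oka's, but the analysis is different. We prescribe the evolution of the degree distribution and delete whatever exceeds the prescription, so we need to check only inequalities, and polynomials can satisfy them. This is akin to Wormald's deprioritized algorithms \cite{Wor}. The small loss is recovered by putting back deleted vertices when possible, a device familiar from practical heuristics \cite{CLZ}. A modified objective function bounds the gain from this step without any information about the set being constructed. For (c), we combine the Gaussian construction of \cite{CGHV,Lyo} with one round of the usual local improvement; no novelty is claimed for either ingredient.

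\section{Results on independent sets}\label{ind}

Loops and multiple edges are allowed, and a vertex with a loop belongs to no independent set. A \emph{$k$-vertex} is a vertex of degree $k$. Fix $\theta=1/400$. An edge is \emph{idle} for an independent set $I$ if it has no end in $I$, and the \emph{score} of $I$ is
\[
H(I)=|I|-\theta\cdot\#\{\text{idle edges}\}.
\]
In a $d$-regular graph on $N$ vertices, exactly $d|I|$ edges meet $I$, so
\begin{equation}\label{score}
H(I)=(1+d\theta)|I|-\theta dN/2 .
\end{equation}

Let $v$ be a vertex of degree at least 2 with no loop or multiple edge at it. To \emph{fold} $v$ is to delete it and merge its neighbors into a single vertex. For degree 2, this is the contraction used in \cite{Cso}.

\begin{Observation}\label{fold}
An independent set $I'$ of the folded graph yields an independent set $I$ of the original graph with $H(I)\ge H(I')+1$.
\end{Observation}

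\begin{proof}
If the merged vertex is in $I'$, replace it by the neighbors of $v$. Otherwise add $v$. In both cases the set grows and the idle edges remain the same.
\end{proof}

A \emph{schedule} consists of continuous, piecewise polynomial, nonnegative functions $p_3,\dots,p_K$ and $\lambda$ of $y\in[0,1]$ such that
\[
\textstyle\sum_k p_k=1,\qquad p_d(1)=1,\qquad \lambda\le p_4/2 .
\]
We put $p_k=0$ for all other $k$. The parameter $y$ will decrease from 1 to 0. When a proportion $y^2$ of the half-edges is left, a share $p_k(y)$ of them should be at $k$-vertices. We fold all 2-vertices, and $\lambda$ is the rate at which we also fold 3-vertices. For $d=3$ we will take $\lambda=0$. Define
\[
m=1+2p_3+3\lambda,\qquad P(z)=\sum_k p_kz^{k-1},\qquad
\sum_{k\ge3}F_kz^k=P+p_3(P^2-z^2)+\lambda(P^3-z^3),
\]
and, with $p_k'=dp_k/dy$,
\begin{equation}\label{R}
R_k=kF_k+m\bigl(yp_k'-(k-2)p_k\bigr)\qquad(k\ge3).
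\end{equation}
Differentiating at $z=1$ gives $\sum kF_k=m\sum(k-1)p_k-(m-1)$, and therefore $\sum R_k=1$. We will see that $R_k$ is the share of the $k$-vertices in the half-edges of the vertices being deleted. Call the schedule \emph{feasible} if, for each $k$, we have $R_k>0$ on the closure of $\{y:p_k(y)>0\}$. At a breakpoint, this is required of both one-sided limits.

\begin{Proposition}\label{prop}
Given a feasible schedule, let $v_k=(1-1/k)\,\theta^{1/(k-1)}$ and
\[
A=d\int_0^1\frac{p_3+\lambda}{m}\,y\,dy,\qquad
B=d\int_0^1\frac{\sum_kv_kR_k}{m}\,y\,dy .
\]
For every
\[
\alpha<\frac{A+\theta(d/2-B)}{1+d\theta}=\frac{400A+d/2-B}{400+d}
\]
there is a local algorithm that, on $d$-regular graphs of large girth, constructs an independent set containing each vertex with probability at least $\alpha$.
\end{Proposition}

\begin{proof}
We first work in the configuration model, in which the half-edges are paired uniformly at random. We use two standard facts.
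\begin{itemize}
\item If some vertices are chosen without looking at the pairing and their edges are exposed, then the other half-edges are still paired uniformly.
\item If the degrees are bounded and their distribution converges, then the proportion of vertices with a given neighborhood of fixed radius converges in probability. In the limit there are no cycles, and each half-edge leads independently to a $k$-vertex with probability equal to the share of the half-edges that are at $k$-vertices.
\end{itemize}
Each fact is used a bounded number of times. The \emph{density} of a set is the limit of its size divided by $n$, as $n\to\infty$.

Fix a small $\delta>0$ and then a much smaller $\eta_0>0$. Implicit constants depend only on $\delta$ and the schedule. Start from a random $d$-regular graph on $N\sim(1+\eta_0)n$ vertices, and \emph{mark} each vertex with probability $\eta_0/(1+\eta_0)$.

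\medskip\noindent\emph{One round.}
A round starts with two numbers $y$ and $\eta$ such that, writing $S=dy^2$,
\begin{quote}
the pairing is uniform, the half-edges at unmarked $k$-vertices have density $Sp_k(y)$, and the half-edges at marked vertices have density $S\eta$.
\end{quote}
Initially this holds with $y=1$ and $\eta=\eta_0$. Put $\tilde y=y(1-m\eta)$ and do the following. All random choices are made independently at each vertex.
\begin{enumerate}
\item Delete the marked vertices.
\item Select all 2-vertices, and select each 3-vertex with the probability that gives the selected 3-vertices density $S\eta\lambda$. Expose the edges at the selected vertices. Fold those selected vertices that have no loop or multiple edge and no other selected vertex within distance 2. Delete the other selected vertices.
\item For each $k$, mark each $k$-vertex with the probability that leaves half-edges of density $d\tilde y^2p_k(\tilde y)$ at the unmarked $k$-vertices.
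\end{enumerate}
The pairing remains uniform, and no degree exceeds $3K$. We must check that the probabilities in Steps 2 and 3 exist.

Step 1 removes each half-edge of an unmarked vertex with probability $\eta+O(\eta^2)$. Thus it turns $(k+1)$-vertices of density $S\eta p_{k+1}(1+O(\eta))$ into $k$-vertices. Since $\lambda\le p_4/2$, there are enough 3-vertices for Step 2. Up to errors $O(\eta^2)$, Step 2 folds 2-vertices of density $S\eta p_3$ and 3-vertices of density $S\eta\lambda$, and deletes nothing else. The degrees of the merged vertices have generating functions $P^2$ and $P^3$, respectively. An unmarked $k$-vertex is hit by a deletion or a fold with probability $k\eta(1+2p_3+3\lambda)+O(\eta^2)$. Hence, after Step 2, the half-edges at $k$-vertices have density
\[
Sp_k+S\eta k(F_k-mp_k)+O(\eta^2)\qquad(k\ge3),
\]
and the vertices of degree less than 3 have density $O(\eta^2)$. The target in Step 3 is
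\[
d\tilde y^2p_k(\tilde y)=Sp_k-S\eta m\bigl(2p_k+y\overline{p_k'}\bigr)+O(\eta^2),
\]
where a bar denotes the average over $[\tilde y,y]$. By \eqref{R}, the surplus over the target is
\begin{equation}\label{surplus}
S\eta\overline{R_k}+O(\eta^2).
\end{equation}
If $p_k(\tilde y)=0$, we mark all $k$-vertices. Otherwise feasibility bounds $\overline{R_k}$ from below by a positive constant, so the surplus is positive for small $\eta$. Thus Step 3 is possible.

Since $\sum R_k=1$, the next round starts with $\tilde y$ and some $\tilde\eta=\eta(1+O(\eta))$. So $|\log(\tilde\eta/\eta)|=O(\log(y/\tilde y))$, and by induction $\eta$ stays within a constant factor of $\eta_0$ as long as $y\ge\delta$. We stop when $y<\delta$, which happens after $O(1/\eta_0)$ rounds.

\medskip\noindent\emph{Going back.}
Take the empty set in the final graph. Its score is at least $-d\delta^2n-o(n)$. Now undo the rounds in reverse order. By Observation~\ref{fold}, undoing Step 2 raises the score by at least $\bigl(S\eta(p_3+\lambda)-O(\eta^2)\bigr)n$.

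To undo Step 1, let $I'$ be the set constructed so far. Call a half-edge of a marked vertex \emph{free} if it leads to an unmarked vertex outside $I'$. Add to $I'$ every marked vertex whose half-edges are all free. The set remains independent.

The set $I'$ depends only on the graph left after Step 1 and on later random choices. Permuting the half-edges of the marked vertices changes neither that graph nor the law of the pairing. So, given that a proportion $u$ of these half-edges is free, the free ones form a uniformly random subset. A marked $k$-vertex is then added with probability $u^k+o(1)$, and it has $ku$ free half-edges on average. Every new idle edge contains a free half-edge or joins two marked vertices, and edges of the second kind have density $O(\eta^2)$. We do not know $u$, but for $k\ge3$ and every $u\ge0$,
\[
u^k-\theta ku\ \ge\ -(k-1)\theta^{k/(k-1)}=-\theta kv_k .
\]
So the expected loss is at most $\theta v_k$ per half-edge at a marked $k$-vertex. By \eqref{surplus}, the vertices marked in one round cost at most $\bigl(\theta S\eta\sum v_k\overline{R_k}+O(\eta^2)\bigr)n$ in expectation. Those marked at the very beginning cost $O(\eta_0)n$.

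Finally, $S\eta=d\cdot y(y-\tilde y)/m$, so the sums over all rounds are Riemann sums for $A$ and $\theta B$, restricted to $[\delta,1]$. The errors add up to $O(\eta_0)n$. Thus $\mathbb EH(I)/N$ exceeds any given number below $A-\theta B$ if $\delta$ and $\eta_0$ are small enough and $n$ is large. By \eqref{score}, we can achieve $\mathbb E|I|\ge\alpha N$ for all large $n$.

\medskip\noindent\emph{Large girth.}
The number of rounds and all the probabilities are independent of $n$. Each merged vertex stands for a connected set of bounded size in the original graph. So we have described a local algorithm, and it produces an independent set on any $d$-regular graph. It chooses every vertex whose neighborhood of a certain fixed radius is a tree with the same probability $q$. In the random graph, all but $o(N)$ vertices are of this kind, so $q\ge\alpha$. In a graph of large girth, all vertices are.
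\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (a) and (b)]
The Appendix gives a feasible schedule for $d=3$ with $A\ge0.4452734$ and $B\le0.1409$, and one for $d=4$ with $A\ge0.4007$ and $B\le0.342$. Apply Proposition~\ref{prop} and note that
\[
\frac{178.10936+1.5-0.1409}{403}>0.445331,\qquad
\frac{160.28+2-0.342}{404}>0.40083 .\qedhere
\]
\end{proof}

We now return to the value $0.40407$. The 4-regular algorithm of \cite{Cso} has an extra step, which exposes the neighbors of a 3-vertex $v$. If all of them are 3-vertices, then $v$ is deleted. Otherwise a neighbor of the highest degree is deleted and $v$ is folded. Let $r_3,r_4,r_5$ be the probabilities that a neighbor has degree $3,4,5$. The three neighbors have $6+3(r_4+2r_5)$ further half-edges on average. Of these, $6r_3^3$ survive at 2-vertices, $12r_3^2(1-r_3)$ at a new 4-vertex, and $15r_3r_4(r_4+2r_5)$ at a new 5-vertex. The rest are erased, and their number is
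\[
6-12r_3^2+6r_3^3+(3-15r_3r_4)(r_4+2r_5).
\]
The second program in the Appendix of \cite{Cso} has $3+15r_3r_4$ in place of $3-15r_3r_4$ in its last update of the variable \texttt{erase}. For example, at $(r_3,r_4,r_5)=(0.1,0.9,0)$ it erases $9.801$ half-edges per step, although at most 9 are present. It therefore removes edges that the algorithm does not remove.

A rough, non-rigorous integration with the correct sign gives a value between $0.400$ and $0.401$. This agrees with the simulations of Marino and Kirkpatrick \cite{MK}, whose version of the algorithm reproduces the value of \cite{Cso} for $d=3$ but gives $0.40087$ for $d=4$. The bound $0.40407$ may well be true, but it seems to require a better algorithm.

\section{Results on cuts}

We color the vertices by the signs of a Gaussian process and then recolor some of them. The gain from recoloring can be computed exactly because of the following coincidence.

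\begin{Observation}\label{flip}
Suppose that exactly $j$ edges at a 3-vertex are not cut, and change the color of this vertex if $j\ge2$. Then the cut grows by $\binom j2$.
\end{Observation}

Indeed, for $j=0,1,2,3$ the gain is $0,0,1,3$.

\begin{proof}[Proof of Theorem~\ref{main} (c)]
Fix a large $r$, and let the girth be much larger. Take independent standard normal variables $Z_w$ at the vertices, and color $v$ by the sign of
\[
X_v=\sum_{\operatorname{dist}(v,w)\le r}\bigl(-1/\sqrt2\bigr)^{\operatorname{dist}(v,w)}Z_w .
\]
Counting vertices in the 3-regular tree shows that $X_v$ has variance $1+3r/2$, and that the covariance is $-\sqrt2\,r$ at distance 1 and $(5r-3)/4$ at distance 2. Write the corresponding correlations as $\cos\beta_1$ and $\cos\beta_2$, with $\beta_i\in[0,\pi]$. As $r\to\infty$,
\[
\beta_1\to\arccos\bigl(-2\sqrt2/3\bigr)=2.80175\ldots,\qquad
\beta_2\to\arccos(5/6)=0.58568\ldots
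\]
By rotational symmetry of the normal distribution in the plane, two vertices at distance $i$ get different colors with probability $\beta_i/\pi$. Among three vertices, either no pair or exactly two pairs differ in color. So a given path with two edges is monochromatic with probability $1-(2\beta_1+\beta_2)/(2\pi)$. Three such paths have their middle at a given vertex, and $\binom j2$ counts the monochromatic ones.

Now give the vertices new independent uniform labels, and call a vertex \emph{active} if its label is smaller than those of its three neighbors. Each vertex is active with probability $1/4$, independently of the coloring, and no two active vertices are adjacent. Apply Observation~\ref{flip} at all active vertices. The expected size of the resulting cut, divided by $n$, is
\[
\frac{3\beta_1}{2\pi}+\frac34\Bigl(1-\frac{2\beta_1+\beta_2}{2\pi}\Bigr)
=\frac34+\frac{3(2\beta_1-\beta_2)}{8\pi}\ \longrightarrow\ 1.34895\ldots\qedhere
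\]
\end{proof}

The two colors play symmetric roles, and the colors of distant vertices are independent. Hence the color classes differ in size by $O(\sqrt n)$ in expectation, and rebalancing them gives a bisection with at least $1.3489n$ edges as well.

\newpage

\section*{Appendix}

\subsection*{The two schedules}

On a piece $[y_1,y_0]$ we use the variable $t=(y_0-y)/(y_0-y_1)\in[0,1]$. The table lists exact coefficients, in units of $10^{-5}$. The function in the column ``rest'' is determined by $\sum p_k=1$, and all functions not mentioned are zero. Continuity can be checked by adding up the rows.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|rrrrr|}
\hline
$d$ & $[y_1,y_0]$ & rest & & $1$ & $t$ & $t^2$ & $t^3$ & $t^4$\\
\hline\hline
3 & $[0.8725,\,1]$ & $p_4$ & $p_3$ & $100000$ & $-12751$ & $813$ & $45$ & $0$\\
\hline
3 & $[0.5235,\,0.8725]$ & $p_5$ & $p_3$ & $88107$ & $-30093$ & $7193$ & $-1539$ & $295$\\
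 & & & $p_4$ & $11893$ & $30093$ & $-22009$ & $7723$ & $-895$\\
\hline
3 & $[0,\,0.5235]$ & $p_6$ & $p_3$ & $63963$ & $-28752$ & $10566$ & $-2070$ & $-86$\\
 & & & $p_4$ & $26805$ & $8509$ & $-10012$ & $-1375$ & $3728$\\
 & & & $p_5$ & $9232$ & $20243$ & $-28450$ & $27414$ & $-10781$\\
 & & & $p_7$ & $0$ & $0$ & $0$ & $0$ & $1700$\\
\hline\hline
4 & $[0.9046,\,1]$ & $p_4$ & $p_3$ & $0$ & $19084$ & $-909$ & $-11$ & $-35$\\
 & & & $\lambda$ & $11100$ & $-12010$ & $620$ & $290$ & $0$\\
\hline
4 & $[0.737,\,0.9046]$ & $p_5$ & $p_3$ & $18129$ & $29966$ & $-12994$ & $4217$ & $-902$\\
 & & & $p_4$ & $81871$ & $-30053$ & $3773$ & $1422$ & $-494$\\
\hline
4 & $[0.4422,\,0.737]$ & $p_6$ & $p_3$ & $38416$ & $22925$ & $-16632$ & $5490$ & $-1047$\\
 & & & $p_4$ & $56519$ & $-35560$ & $16480$ & $-2890$ & $-70$\\
 & & & $p_5$ & $5065$ & $12635$ & $-2270$ & $-3200$ & $1558$\\
\hline
4 & $[0,\,0.4422]$ & $p_6$ & $p_3$ & $49152$ & $2950$ & $-13640$ & $5610$ & $-30$\\
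 & & & $p_4$ & $34479$ & $-17260$ & $16410$ & $-6320$ & $360$\\
 & & & $p_5$ & $13788$ & $7000$ & $-6660$ & $7070$ & $-3640$\\
 & & & $p_7$ & $0$ & $0$ & $0$ & $0$ & $1600$\\
\hline
\end{tabular}
\end{center}

\subsection*{Feasibility and the integrals}

With $\rho=y_0/(y_0-y_1)$, formula \eqref{R} becomes
\[
R_k=kF_k-m\Bigl((\rho-t)\frac{dp_k}{dt}+(k-2)p_k\Bigr),
\]
where $F_3=p_4-\lambda$, $F_4=p_5+p_3^3$, $F_5=p_6+2p_3^2p_4$, and so on. Thus each $R_k$ is an explicit polynomial in $t$ with rational coefficients. The next table gives lower bounds for $10^5R_k$ on $0\le t\le1$, followed by bounds for the contributions of each piece to $A$ and $B$.

\begin{center}
\small
\begin{tabular}{|c|c|rrrrr|l|l|}
\hline
$d$ & $[y_1,y_0]$ & $R_3$ & $R_4$ & $R_5$ & $R_6$ & $R_7$ & $A\ge$ & $B\le$\\
\hline\hline
3 & $[0.8725,\,1]$ & 20 & 100 & & & & 0.1168675 & 0.0181\\
3 & $[0.5235,\,0.8725]$ & 9 & 40 & 400 & & & 0.2201157 & 0.0640\\
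3 & $[0,\,0.5235]$ & 10 & 15 & 15 & 300 & 20000 & 0.1082902 & 0.0588\\
\hline
3 & total & & & & & & 0.4452734 & 0.1409\\
\hline\hline
4 & $[0.9046,\,1]$ & 30 & 30 & & & & 0.03924 & 0.088\\
4 & $[0.737,\,0.9046]$ & 20 & 25 & 500 & & & 0.10071 & 0.087\\
4 & $[0.4422,\,0.737]$ & 25 & 15 & 40 & 30000 & & 0.16457 & 0.102\\
4 & $[0,\,0.4422]$ & 50 & 80 & 150 & 1000 & 30000 & 0.09618 & 0.065\\
\hline
4 & total & & & & & & 0.40070 & 0.342\\
\hline
\end{tabular}
\end{center}

A blank entry for a piece means that $p_k$ vanishes on it. There $R_k=kF_k$, and this is positive at the breakpoint where $p_k$ starts to grow. Hence both schedules are feasible.

The tightest inequality is the one for $R_3$ on the second piece for $d=3$. With coefficients rounded to integers,
\begin{align*}
10^6R_3\approx{}&1178-13127t+55168t^2-95350t^3+71138t^4\\
&-21887t^5+4234t^6-628t^7+52t^8 .
\end{align*}
Its two local minima in $[0,1]$ are about $100$, near $t=0.21$, and about $117$, near $t=0.79$.

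The entries of the second table were computed in rounded decimal arithmetic, without a computer program. Each is a statement about one explicit function of one variable and can be confirmed exactly: the polynomial bounds by Sturm's theorem, and the integrals by expanding $1/m$ in a geometric series, since on every piece $m$ stays within $15\%$ of a constant. For a quick check of the integrals, Boole's rule with the nodes $t=0,\frac14,\frac12,\frac34,1$ is accurate enough.

\end{document}
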